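\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremz}{Theorem}
\newtheorem{corollaryz}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rr}{\mathbb R}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gauge}{\mathrm{Gauge}}

\begin{document}

\title[Invariant linearization around non-compact orbits]{On the invariant linearization of proper Lie groupoids around non-compact orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper Lie groupoid is isomorphic to its linear model on an invariant neighborhood of an orbit of dimension at least five if and only if its source map is locally trivial there. No condition on the topology of the orbit is needed. The bound is sharp: every connected non-compact manifold of dimension at most three, and every non-compact $4$-manifold of finite type, is an orbit at which the statement fails for some proper groupoid with trivial source map. This solves a problem of Crainic and Struchiner, except for certain $4$-dimensional orbits of infinite type.
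\end{abstract}

\maketitle

\section*{Introduction}

Near an orbit $\OO$, a proper Lie groupoid $\G$ looks like its linear model $\NN_{\OO}(\G)$. This is the theorem of Weinstein \cite{We} and Zung \cite{Zu}, in the form given to it by Crainic and Struchiner \cite[Theorem 1]{CS}. The neighborhood it provides need not be a union of orbits, so it need not describe any nearby orbit as a whole.

A linearization on an invariant neighborhood forces the source map $s$ to be locally trivial. The problem posed in \cite{CS} is to find the hypothesis on $\OO$, if any, under which triviality of $s$ over an invariant neighborhood is also sufficient. Some hypothesis is needed: del Hoyo and de Melo \cite{dHdM} gave a counterexample in which $\OO$ is an exotic $\Rr^4$. Our main result is that counterexamples exist only in low dimensions.

\begin{theoremz}\label{main}
Let $\G$ be a Lie groupoid which is proper at $x$, and let $\OO$ be the orbit of $x$. Assume that $\dim\OO\geq 5$, or that all components of $\OO$ are compact. The following are equivalent:
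\begin{itemize}
\item[(a)] there are an invariant neighborhood $U$ of $\OO$ and an isomorphism $\G|_U\cong\NN_{\OO}(\G)$ which is the identity over $\OO$;
\item[(b)] $s$ is trivial over some neighborhood of $x$;
\item[(c)] $s$ is topologically trivial over some neighborhood of $x$.
\end{itemize}
\end{theoremz}

The orbit need not be of finite type, and the neighborhoods in (b) and (c) need not be invariant. In the opposite direction we prove:

\begin{theoremz}\label{sharp}
Let $\OO$ be a manifold of dimension at most $4$ with a non-compact component. If $\dim\OO=4$, assume that some end of $\OO$ has a neighborhood which embeds smoothly in $N\times\Rr$ for a $3$-manifold $N$. Then $\OO$ is an orbit of a proper Lie groupoid with trivial source map for which {\rm (a)} fails.
\end{theoremz}

A manifold of finite type is the interior of a compact manifold, so its ends have product neighborhoods. The two theorems therefore answer the problem as follows.

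\begin{corollaryz}
Let $\OO$ be a manifold which has dimension $\neq 4$ or is of finite type. Then {\rm (a)} holds for all proper Lie groupoids having $\OO$ as an orbit, with $s$ trivial over an invariant neighborhood of $\OO$, if and only if $\dim\OO\geq5$ or all components of $\OO$ are compact.
\end{corollaryz}

The $4$-manifolds covered by neither theorem remain undecided; see \S\ref{remaining}.

\section{A more detailed introduction}

\subsection{\underline{Conventions}}
Manifolds are smooth, Hausdorff and second countable, but possibly disconnected. A submersion is \textbf{trivial} if it is diffeomorphic, over its base, to the projection of a product. It is \textbf{topologically trivial} if it is homeomorphic over its base to such a projection. We put $I=[0,1]$.

For groupoids we use the terminology of \cite{CS}. Thus $\G$ is \textbf{proper at $x$} if every sequence of arrows whose sources and targets tend to $x$ has a convergent subsequence. A set of objects is \textbf{invariant} if it is a union of orbits. When (a) holds we call $\G$ \textbf{invariantly linearizable} at $\OO$.

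\subsection{\underline{The local model; presentations}}
Let a compact Lie group $K$ act orthogonally on $V$ and freely on a manifold $P$. Let $\alpha:P\to V$ be an equivariant submersion with $P_0=\alpha^{-1}(0)\neq\emptyset$. Then
\[ \Gauge(P)=\{(p',p)\in P\times P:\ \alpha(p')=\alpha(p)\}/K \]
is a proper Lie groupoid over $P/K$, with $s[p',p]=[p]$. It has $P_0/K$ as an orbit, and its linear model there is $\Gauge(P_0\times V)$.

We use the linearization theorem in the following form \cite[Theorem 1 and \S4.2]{CS}. \emph{If $\G$ is proper at $x$, then $\G|_U\cong\Gauge(P)$ for some such $(P,\alpha)$ and some invariant neighborhood $U$ of $\OO$, with $\OO$ corresponding to $P_0/K$.} Here $K$ is the isotropy group and $V$ the normal space at $x$. We call $(P,\alpha)$ a \textbf{presentation} of $\G$ at $\OO$.

Balls in $V$ will be open and centered at $0$. They are equivariantly diffeomorphic to $V$. So it makes no difference if, as in \cite{CS}, one allows the linear model in (a) to be restricted to an invariant neighborhood.

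\begin{lemma}\label{presentation}
Let $(P,\alpha)$ be a presentation of $\G$ at $\OO$.
\begin{enumerate}
\item Over the domain of a local section $\sigma$ of $P\to P/K$, the map $s$ is the pull-back of $\alpha$ by $\alpha\circ\sigma$.
\item $s$ is (topologically) trivial near $x$ if and only if $\alpha$ is so near $0$.
\item If $\alpha$ is equivariantly trivial over a ball $B$, then $\G$ is invariantly linearizable at $\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
An arrow with source $w$ is uniquely of the form $[p,\sigma(w)]$ with $\alpha(p)=\alpha(\sigma(w))$. This is (1). The $K$-orbit of $\sigma(x)$ lies in $P_0$, so $\alpha\circ\sigma$ is a submersion at $x$ and has a local section through $x$. Hence $\alpha$ is in turn a pull-back of $s$ near $0$, which gives (2). In (3), the trivialization $\alpha^{-1}(B)\cong P_0\times B\cong P_0\times V$ can be normalized to be the identity on $P_0$, and we take $U=\alpha^{-1}(B)/K$.
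\end{proof}

The question is thus whether a trivial $\alpha$ must be equivariantly trivial near $0$. Averaging does not settle this, because an average of complete connections need not be complete \cite{dH}.

\subsection{\underline{Existing results}}
Invariant linearization was known for $s$-proper groupoids \cite[Corollary 2]{CS} and, by the tube theorem, for proper actions. The linearization theorem was later extended from orbits to invariant submanifolds \cite{dHF}, with invariant neighborhoods again in the $s$-proper case; see also \cite{CMS}.

The closest work is \cite{dHdM}. It shows that a proper groupoid is invariantly linearizable if it has a $2$-metric which induces a complete metric on the objects, with a converse for regular groupoids. It also contains the counterexample mentioned above, which goes back to \cite[Example 10.1]{We} and \cite[Example 40]{Me}. As far as we know, no positive answer to the problem was available for general non-compact orbits of any dimension.

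We also need a result on non-proper submersions, Theorem \ref{interval}, which has several relatives. Meigniez \cite{Me} gives criteria for a submersion to be a fibration or a bundle. Kirby and Siebenmann \cite[Essay II]{KS} use engulfing to trivialize submersions, and the case $Q=E$ of Theorem \ref{interval} is contained in their work. Chapman \cite{Ch} studies proper fibrations with manifold fibers in the topological category. We have not been able to consult that paper, and Theorem \ref{interval} may also follow from it and smoothing theory. The proof given here uses none of these results.

\subsection{\underline{This paper}}
Each of the next three sections deals with one point.
\begin{itemize}
\item Equivariant triviality can be tested on one ray of $V$ at a time. This gives a criterion for invariant linearizability in all dimensions.
\item Over an interval, triviality descends along bundles with compact fibers, provided the fibers downstairs have dimension at least $5$. Theorem \ref{main} follows.
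\item An orbit of dimension at most $4$ can be surrounded by exotic $4$-dimensional orbits. This gives Theorem \ref{sharp}.
\end{itemize}

\section{The reduction to rays}

\subsection{\underline{The ray criterion}}
Let $K$ be a compact Lie group, $B$ a ball in an orthogonal representation $V$, and $\alpha:P\to B$ an equivariant submersion. For $y\in B$, with stabilizer $K_y$, consider the $K_y$-invariant submersion
\[ P^y=\{(t,p)\in I\times P:\ \alpha(p)=ty\}\longrightarrow I .\]

\begin{theorem}\label{rays}
If each $P^y\to I$ is $K_y$-equivariantly trivial, then $\alpha$ is $K$-equivariantly trivial over every ball $B'$ with compact closure in $B$.
\end{theorem}

No compatibility between the trivializations of the various $P^y$ is assumed. The device of gluing connections along disjoint shells, so as to retain completeness, is taken from del Hoyo \cite{dH}. There the submersion is already known to be locally trivial. Here the open sets on which a shell can be used shrink as the shell moves outwards, and we compensate for this by a coloring argument.

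\begin{proof}
The group $K$ acts diagonally on
\[ Z=\{(y,t,p)\in B\times I\times P:\ \alpha(p)=ty\}, \]
which submerses to $B\times I$. In this proof, a \emph{field} is an invariant vector field on $Z$ projecting to $\partial_t$. Each of its trajectories stays in one $P^y$. It suffices to find a field whose trajectories over $B'$ are defined for all $t\in I$. Its flow from $t=0$ to $t=1$ is then an equivariant diffeomorphism $B'\times P_0\to\alpha^{-1}(B')$ over $B'$.

Let $\rho:Z\to[0,\infty)$ be the pull-back of an invariant proper function on $P$. Say that a field \emph{blocks $[a,b]$ over $y$} if none of its trajectories in $P^y$ meets both $\{\rho\leq a\}$ and $\{\rho\geq b\}$. This depends only on the values of the field on $P^y\cap\rho^{-1}[a,b]$.

Fix $y$. The trivialization of $P^y$ gives a $K_y$-invariant lift of $\partial_t$ whose trajectories are defined over $I$. Extend it invariantly to the closed submanifold $K\cdot P^y$, then extend it to $Z$ and average. We obtain a field $\xi_y$.

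Given $a$, the compact set $P^y\cap\{\rho\leq a\}$ has a compact neighborhood in $Z$ whose $\xi_y$-trajectories are defined over $I$. These stay in $\{\rho<b\}$ for some $b>a$. The neighborhood contains $P^{y'}\cap\{\rho\leq a\}$ for $y'$ near $y$. Hence $\xi_y$ blocks $[a,b]$ over an invariant neighborhood of $y$.

By compactness of $\overline{B'}$, we can therefore choose
\[ a_1<b_1<a_2<b_2<\cdots\longrightarrow\infty \]
and finite invariant open covers $\mathcal U_i$ of $\overline{B'}$ such that, over each member of $\mathcal U_i$, some field blocks $[a_i,b_i]$.

Let $\pi:V\to\Rr^m$ be an invariant polynomial map separating the orbits. It embeds $\overline{B'}/K$ in $\Rr^m$. Divide the indices $i$ into consecutive groups of $2^m$. For each group, choose a cubical grid in $\Rr^m$ so fine that, for every closed cube $c$ and every $i$ in the group, the set $D_c=\overline{B'}\cap\pi^{-1}(c)$ lies in a member of $\mathcal U_i$. Color the cubes by the parities of their coordinates, using the indices of the group as the $2^m$ colors. Distinct cubes of the same color are disjoint.

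For a cube $c$ of color $i$, prescribe on
\[ \{(y,t,p)\in Z:\ y\in D_c,\ a_i\leq\rho\leq b_i\} \]
the values of a field which blocks $[a_i,b_i]$ over $D_c$. Taken over all groups, these invariant compact sets are pairwise disjoint and form a locally finite family. An invariant partition of unity gives a field with all the prescribed values. Over each $y\in B'$ it blocks an interval from every group. So each trajectory over $B'$ stays in a compact set, and is defined over $I$.
\end{proof}

\subsection{\underline{Back to groupoids}}
When the action on $P$ is free, we put $E^y=P^y/K_y$. For $t>0$, the fiber of $E^y\to I$ at $t$ is the orbit of $\Gauge(P)$ determined by $ty$. The fibers have dimension
\begin{equation}\label{dimension}
\dim\OO+\dim K/K_y .
\end{equation}

\begin{corollary}\label{criterion}
A Lie groupoid which is proper at $x$ is invariantly linearizable at $\OO$ if and only if it has a presentation for which $E^y\to I$ is trivial for all $y$ near $0$.
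\end{corollary}

\begin{proof}
For necessity, use the presentation $P_0\times V$. For sufficiency, a connection on the principal $K_y$-bundle $P^y\to E^y$ lifts a trivialization of $E^y$ to an equivariant one of $P^y$. Now apply Theorem \ref{rays} and Lemma \ref{presentation}.
\end{proof}

\section{Submersions over an interval; the proof of Theorem \ref{main}}

In this section we prove the following.

\begin{theorem}\label{interval}
Let $p:E\to I$ be a submersion whose fibers are $n$-manifolds without boundary, $n\geq5$. Let $q:Q\to E$ be a smooth fiber bundle with compact non-empty fibers. If $p\circ q$ is topologically trivial, then $p$ is trivial.
\end{theorem}

\subsection{\underline{Tubes and movable sets}}
Let $J\subset I$ be a compact interval, and write $E_J=p^{-1}(J)$, $E_t=p^{-1}(t)$. A \textbf{field} on $E_J$ is now a vector field projecting to $\partial_t$. A subset \textbf{survives} under a field if all the trajectories meeting it are defined over the whole of $J$. The surviving points form an open set.

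\begin{definition}
A \textbf{tube} over $J$ is a pair $(T,\xi)$, where $\xi$ is a field on $E_J$ and $T$ is a compact, possibly empty, union of trajectories defined over $J$. A compact set $C\subset E_J$ is \textbf{movable} (over $J$, relative to $T$) if it survives under some field which equals $\xi$ near $T$.
\end{definition}

In that case, $T$ together with the trajectories through $C$ is a tube for the new field. We need three elementary properties.

\begin{itemize}
\item[(M1)] Compact subsets of movable sets are movable, and every movable set has a movable neighborhood.
\item[(M2)] The movable subsets of a fiber $E_u$ are preserved by diffeotopies of $E_u$ with compact support in $E_u\setminus T$.
\item[(M3)] Subdivide $J$ into finitely many intervals $J_i$, and let $\xi_i$ be fields on $E_{J_i}$ equal to $\xi$ near $T$. If all the broken trajectories meeting a compact set $C$ are defined over $J$, then $C$ is movable.
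\end{itemize}

The first is clear. For (M2), the flow of $\xi$ gives a product structure near the support, for times near $u$. Spreading the diffeotopy over these times extends its final map to a fiber-preserving diffeomorphism of $E_J$ which is the identity near $T$. We push the field forward by it.

For (M3), extend each $\xi_i$ slightly beyond $J_i$, keeping it equal to $\xi$ near $T$. Interpolate with cut-off functions of $t$ over intervals of length $\delta$. The resulting fields are bounded on compact sets independently of $\delta$. Hence their trajectories through $C$ converge uniformly to the broken ones as $\delta\to0$.

\subsection{\underline{The complement of a tube}}
The bundle $Q$ enters only through the next lemma. Proper maps and homotopies are understood to be proper as maps into $E$.

\begin{lemma}\label{homotopy}
Let $(T,\xi)$ be a tube over $J$, and let $u\in J$.
\begin{enumerate}
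\item $E_J\setminus T\to J$ is a Serre fibration.
\item Let $Z$ be a locally finite complex of finite dimension and $Z_0$ a subcomplex. Every proper map $f:Z\to E_J\setminus T$ with $f(Z_0)\subset E_u$ is properly homotopic in $E_J\setminus T$, rel $Z_0$, to a map into $E_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a homeomorphism $Q_J\cong F\times J$ over $J$, and lift $\xi$ to a smooth vector field on $Q_J$. As $q$ is proper, the lifted flow gives an isotopy in $F$ of a neighborhood of the compact set $q^{-1}(T\cap E_u)$. An isotopy of a compact subset of a topological manifold which extends to a neighborhood is covered by an ambient isotopy \cite[Corollary 1.2]{EK}. So we may assume that $q^{-1}(T)$ is a product in $F\times J$.

A map from a cube to $E_J\setminus T$ lifts to $Q$, where the homotopy lifting problem can be solved. Projecting the solution proves (1).

For (2), the product structure gives a proper strong deformation retraction of $Q_J$ onto $Q_u$ which preserves the complement of $q^{-1}(T)$. Suppose that $f$ already maps the $(j-1)$-skeleton into $E_u$. Lift $f$ on each $j$-simplex not in $Z_0$, apply the deformation, and project. These homotopies are stationary on the boundaries of the simplices, and avoid $T$. Since $f$, $q$ and the deformation are proper, a compact set meets only finitely many of their tracks. Extend them over the higher simplices $\Delta$ by retractions $\Delta\times I\to(\Delta\times0)\cup(\partial\Delta\times I)$. The result is a proper homotopy avoiding $T$. Induction on $j$ ends after $\dim Z+1$ steps.
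\end{proof}

\subsection{\underline{Engulfing}}
The two lemmas below are the inductive step of Stallings' engulfing argument \cite{St}. We include the proofs because we need this step for an abstract family of sets, without connectivity hypotheses. For PL topology we refer to \cite{RS}.

Let $W$ be an $n$-manifold without boundary, with a smooth triangulation, and let $T\subset W$ be compact. Polyhedra are taken in the resulting PL structure, so a compact polyhedron is a finite union of smoothly embedded simplices. An \textbf{isotopy off $T$} is a diffeotopy of $W$ with compact support in $W\setminus T$. Let $\Sm$ be a family of closed subsets of $W$ such that:
\begin{itemize}
\item[(S1)] closed subsets of members are members, and each member has a neighborhood in $\Sm$;
\item[(S2)] $\Sm$ is preserved by isotopies off $T$.
\end{itemize}

\begin{lemma}\label{expand}
Let a compact polyhedron $N$ collapse to $L$, and let $A$ be closed. If $A\cup L\in\Sm$ and $N\cap(A\cup T)\subset L$, then $A\cup N\in\Sm$.
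\end{lemma}

\begin{proof}
After subdivision the collapse is simplicial. So it suffices to treat a smooth simplex $N=v*\tau$, with $L=v*\partial\tau\subset A$. Let $A'\in\Sm$ be a neighborhood of $A$.

The simplex is filled by segments from $\tau$ to $L$, parallel to the vector $e$ from the barycenter of $\tau$ to $v$. Let $R$ consist of the points of $N\setminus\operatorname{int}A'$ and of those preceding them on these segments. It is compact and misses $A\cup T$. Extend $e$ to a vector field on $W$, and multiply it by a function with values in $I$, equal to $1$ on $R$, with compact support missing $A\cup T$. The time-one flow fixes $A$ and carries $N$ into $N\setminus R\subset A'$. Now use (S1) and (S2).
\end{proof}

\begin{lemma}\label{engulf}
Let $0\leq k\leq n-3$, and assume also that
\begin{itemize}
\item[(S3)] the union of a member of $\Sm$ with a compact polyhedron in $W\setminus T$ of dimension $<k$ is a member of $\Sm$.
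\end{itemize}
Let $Y$ be a closed polyhedron of dimension $\leq k$, let $Y'\subset Y$ be a compact subpolyhedron, and put $A=\overline{Y\setminus Y'}$. Let $h:Y\times I\to W$ be a homotopy, stationary on $A$, such that $h_1$ is the inclusion and $h(Y'\times I)$ misses $T$. If $h_0(Y)\in\Sm$, then $Y\in\Sm$.
\end{lemma}

\begin{proof}
Put
\[ \Pi=Y'\times I,\qquad \Pi_0=(Y'\times0)\cup((Y'\cap A)\times I),\qquad f=h|_{\Pi}. \]
Then $A\cup f(\Pi_0)\in\Sm$ and $f(\Pi)\cap T=\emptyset$. Both properties persist under small perturbations of $f$. All our perturbations will be rel $Y'\times1$.

Make $f$ piecewise linear and non-degenerate. Triangulate $\Pi$, with $Y'\times1$ and $\Pi_0$ as subcomplexes, so that $f$ embeds each simplex and $\Pi$ collapses simplicially to $\Pi_0$.

Next treat the simplices $\sigma\not\subset Y'\times1$ in order of increasing dimension. On the closed star of $\sigma$, compose $f$ with a small PL isotopy of $W$ which fixes the images of the faces of the star not containing $\sigma$. Choose it to put $f(\mathring\sigma)$ in general position with respect to $Y$ and the images of the simplices of dimension $\leq k$ already treated \cite[Theorem 5.3]{RS}. Each simplex remains embedded, and the simplices already treated do not move. Since $(k+1)+k-n\leq k-2$, we end with
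\begin{equation}\label{gp}
\dim\bigl(f(\mathring\sigma)\cap A\bigr)\leq k-2,\qquad \dim\bigl(f(\mathring\sigma)\cap f(\mathring\nu)\bigr)\leq k-2
\end{equation}
for all simplices $\sigma\not\subset\Pi_0$ and $\nu\neq\sigma$ with $\dim\nu\leq k$. For simplices in $Y'\times1$ we use here that $h_1$ is the inclusion. A set of negative dimension is empty.

Let $\Pi_0\subset\Pi_1\subset\dots\subset\Pi_m=\Pi$ be the elementary expansions. Let $B_i$ be the union of $A$ with the image of the $k$-skeleton of $\Pi_i$. We show by induction that $B_i\in\Sm$. This suffices, since $Y\subset B_m$.

Suppose that $\Pi_{i+1}$ adds the simplex $\sigma=v*\tau$ and its free face $\tau$. Then $f(v*\partial\tau)\subset B_i$. By \eqref{gp}, the closure of $(\mathring\sigma\cup\mathring\tau)\cap f^{-1}(B_i)$ is a polyhedron of dimension $\leq k-2$. Join its points to $v*\partial\tau$ along the segments used in Lemma \ref{expand}. This gives a polyhedron $\Sigma\subset\sigma$ of dimension $\leq k-1$, and $\sigma$ collapses to $(v*\partial\tau)\cup\Sigma$. By (S3), $B_i\cup f(\Sigma)\in\Sm$. By Lemma \ref{expand}, $B_i\cup f(\sigma)\in\Sm$, and this set contains $B_{i+1}$.
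\end{proof}

\subsection{\underline{Moving a simplex}}
A compact set can always be moved for a short time, but it may drift to infinity as this is repeated. We show that a $k$-simplex can be brought back, after each step, close to the union of a fixed compact set and a $(k-1)$-dimensional polyhedron. We have no control on that polyhedron, but it is movable by induction.

\begin{proposition}\label{simplex}
For every tube $(T,\xi)$ over an interval $J=[a,b]$, every compact subset of $E_a$ or of $E_b$ is movable.
\end{proposition}

\begin{proof}
By symmetry we consider $E_a$. We prove by induction on $k$, for all $J$ and all tubes at once, that every smoothly embedded $k$-simplex $X\subset E_a$ is movable. Enlarging the tube one simplex at a time, the statements for dimensions $<k$ imply:
\begin{itemize}
\item[$(*)_k$] in the initial fiber, the union of a movable set with finitely many smooth simplices of dimension $<k$ is movable.
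\end{itemize}
Note that $(*)_0$ is vacuous, while $(*)_{n+1}$ gives the proposition.

Fix $X$. We shall specify a compact set $\Omega\subset E_J$ containing $X\cup T$. Choose $\eps>0$ such that the $\xi$-trajectories starting in $\Omega$ exist for time $\eps$, or until they reach $E_b$. Then $X$ is movable over $[a,\min(a+\eps,b)]$.

Suppose that $X$ survives over $[a,t]$, with $a<t<b$, under a field $\xi'$ equal to $\xi$ near $T$. Let $X_t$ be its image in $W=E_t$. Let $\Sm$ be the family of compact subsets of $W$ which are movable over $[t,\min(t+\eps,b)]$, relative to $T$. This family contains $\Omega\cap W$. With $T\cap W$ in the role of $T$, it satisfies (S1), (S2) and (S3), by (M1), (M2) and $(*)_k$. We claim that
\begin{equation}\label{claim}
X_t\in\Sm .
\end{equation}
By (M3), $X$ is then movable over $[a,\min(t+\eps,b)]$. Since $\Omega$ and $\eps$ will not depend on $t$ or $\xi'$, finitely many steps reach $b$. It remains to choose $\Omega$ and prove \eqref{claim}.

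\medskip\noindent
\emph{Case 1: $k\leq n-3$.} By Lemma \ref{homotopy}(1), there is a continuous map $F:X\times J\to E_J$ over $J$ which starts with the inclusion, is the flow of $\xi$ on a neighborhood of $X\cap T$, and keeps $X\setminus T$ outside $T$. Take $\Omega$ to contain its image.

Let $F':X\times[a,t]\to E$ be the flow of $\xi'$. There is a compact subpolyhedron $X'\subset X\setminus T$ such that $F'=F$ on $\overline{X\setminus X'}\times[a,t]$. On $X'\times[a,t]$, both $F$ and $F'$ lift the projection to the Serre fibration $E_J\setminus T\to J$. They agree at time $a$ and along the frontier of $X'$. Hence $F_t|_{X'}$ and $F'_t|_{X'}$ are homotopic in $W\setminus T$, rel the frontier.

By the disc theorem, any two smooth $k$-simplices in a component of $W$ are ambient isotopic. So we can choose a smooth triangulation of $W$ having $X_t$ as a simplex. Since $F_t(X)\subset\Omega\cap W$, Lemma \ref{engulf} applied to $Y=X_t$ gives \eqref{claim}.

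\medskip\noindent
\emph{Case 2: $k\geq n-2$.} Triangulate $E_J$, and choose a closed subpolyhedron $Z\subset E_J\setminus T$ with relatively compact complement. By Lemma \ref{homotopy}(2), its inclusion is properly homotopic in $E_J\setminus T$ to a map $r:Z\to E_a$. Take $\Omega$ to contain $E_J\setminus Z$ and the compact set $r^{-1}(X)$.

Triangulate $W$ so finely that $\Omega\cap W$ lies in a finite subcomplex $\Omega'\in\Sm$. Let $L$ be the union of $\Omega'$ and the $(k-1)$-skeleton. Let $Y$ be the union of the simplices of the barycentric subdivision which miss $L$. Then $Y$ is a closed polyhedron disjoint from $\Omega$, and
\[ \dim Y\leq n-k\leq2\leq n-3. \]

We first remove $Y$ from $X_t$ by a homotopy. The inclusion of $Y$ is properly homotopic in $E_J\setminus T$ to $r|_Y$, whose image misses $X\cup T$. Consider the tube over $[a,t]$ formed by $T$ and the $\xi'$-trajectories of $X$. Lemma \ref{homotopy}(2), for this tube, deforms $r|_Y$ further to a map into $W\setminus(X_t\cup T)$. Apply the lemma once more, for $T$ and the pair $(Y\times I,Y\times\partial I)$, to the concatenated homotopy. We obtain a proper homotopy $h:Y\times I\to W\setminus T$ such that $h_1$ is the inclusion and $h_0(Y)\cap X_t=\emptyset$.

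The points of $Y$ whose tracks meet $X_t$ form a compact set. Choose $\beta:Y\to I$ with compact support, equal to $1$ on that set, and replace $h(y,u)$ by $h(y,1-\beta(y)(1-u))$. Now $h$ is stationary outside a compact set, and $h_0(Y)$ is still closed and disjoint from $X_t$.

Next we turn the homotopy into an isotopy. Let $\Sm'$ be the family of closed subsets of $W$ which can be made disjoint from $X_t$ by an isotopy off $T$. It satisfies (S1) and (S2). By transversality to the smooth $k$-simplex $X_t$, it also satisfies (S3) with $n-k$ in place of $k$. Lemma \ref{engulf} gives $Y\in\Sm'$. Inverting the isotopy and using (S2) for $\Sm$, we may assume that $X_t\cap Y=\emptyset$.

Finally, let $D$ be a finite subcomplex containing $X_t\cup\Omega'$. Let $\lambda:D\to I$ be simplicial on the barycentric subdivision, sending the vertices in $L$ to $0$ and the others to $1$. Then $\lambda^{-1}(1)=D\cap Y$, so $X_t\subset N=\lambda^{-1}[0,c]$ for some $0<c<1$. The derived neighborhood $N$ collapses to $D\cap L$. The latter contains $T\cap W$, and belongs to $\Sm$ by $(*)_k$. Lemma \ref{expand} gives $N\in\Sm$, and \eqref{claim} follows.
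\end{proof}

\subsection{\underline{End of the proof of Theorem \ref{interval}}}
We first show that every compact $C\subset E$ is movable relative to any tube $(T,\xi)$ over $I$. Subdivide $I$ into consecutive intervals $J_1,\dots,J_m$ so short that $C\cap E_{J_i}$ survives over $J_i$ under $\xi$. Let $T^i$ be the tube over $J_i$ swept out by $(C\cup T)\cap E_{J_i}$.

Proposition \ref{simplex} allows us to enlarge a tube by any compact subset of an end fiber, without changing its field near the old tube. For $i=2,\dots,m$ in turn, enlarge $T^i$ so that it contains the final end of $T^{i-1}$. Then, for $i=m-1,\dots,1$, enlarge $T^i$ so that its final end equals the initial end of $T^{i+1}$. The union of the $T^i$ now consists of broken trajectories defined over $I$. By (M3), $C$ is movable.

Starting with the empty tube, we thus obtain tubes $(T_j,\xi_j)$ which exhaust $E$, with $T_j\subset\operatorname{int}T_{j+1}$ and $\xi_{j+1}=\xi_j$ near $T_j$. The field equal to $\xi_j$ on $T_j$ is smooth, and all of $E$ survives under it. Its flow trivializes $p$. \qed

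\subsection{\underline{End of the proof of Theorem \ref{main}}}
Lemma \ref{presentation}, for the presentation $P_0\times V$, shows that (a) implies (b). Clearly (b) implies (c).

Assume (c), and choose a presentation. By Lemma \ref{presentation}, $\alpha$ is topologically trivial over a ball $B$. Hence so is $P^y\to I$ for every $y\in B$. If $\dim\OO\geq5$, then \eqref{dimension} lets us apply Theorem \ref{interval} to the bundle $P^y\to E^y$, so $E^y\to I$ is trivial. If the components of $\OO$ are compact, then so are those of $P_0$, of $P^y$ and of $E^y$, and Ehresmann's theorem gives the same conclusion. In both cases (a) follows from Corollary \ref{criterion}. \qed

\subsection{\underline{Some remarks on the proof}}
The hypothesis $n\geq5$ ensures that each $k$ satisfies $k\leq n-3$ or $n-k\leq n-3$. For $n=4$ this fails exactly at $k=2$.

For an orbit of any dimension, the proof shows that under (c) the condition of Corollary \ref{criterion} needs checking only on the rays whose orbits have dimension at most $4$.

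\section{Orbits of low dimension; the proof of Theorem \ref{sharp}}

As in \cite{We,Me,dHdM}, we produce nearby orbits with an exotic smooth structure which the source fibers do not detect. To reach dimensions below $4$ we use a non-trivial isotropy representation. To treat a prescribed $\OO$ we detect the exotic structure by a compact submanifold.

\subsection{\underline{A knot trace}}
Fix a knot in $S^3$ which is topologically slice but not smoothly slice. Let $X$ be its trace: the $4$-ball with a $0$-framed $2$-handle attached along the knot. It is compact and simply connected. By the trace embedding lemma, $X$ has a topological embedding in $\Rr^4$ with bicollared boundary, but no smooth embedding in $S^4$; see \cite[Exercise 9.4.23]{GS} and \cite{HP}.

Part (1) below is the standard construction of an exotic $\Rr^4$ from $X$. The use of the universal cover in (2) is known from knot concordance; compare \cite{BN}.

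\begin{lemma}\label{trace}\leavevmode
\begin{enumerate}
\item The half-space $H=\Rr^3\times[0,\infty)$ has a smooth structure $\Gamma$, standard on $\Rr^3\times[0,1)$, in whose interior $X$ embeds smoothly.
\item $X$ does not embed smoothly in $N\times\Rr$ for any $3$-manifold $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed $X$ topologically in $\Rr^3\times(1,\infty)$. A connected non-compact topological $4$-manifold has a smooth structure extending a given one on its boundary \cite[\S8.2]{FQ}. Apply this to $(\Rr^3\times[1,\infty))\setminus\operatorname{int}X$, and glue back $X$ and $\Rr^3\times[0,1]$.

(2) Replacing $N$ by the double of a compact connected domain, we may assume it closed and connected. An embedding of $X$ lifts to $\widetilde N\times\Rr$, where $\widetilde N$ is the universal cover. By geometrization (see \cite{AFW}), each prime summand of the orientation cover of $N$ has universal cover $S^3$, $\Rr^3$ or $S^2\times\Rr$. So a compact subset of $\widetilde N$ embeds in a finite connected sum of these, which is an open subset of $S^3$. Thus $X$ would embed in $S^3\times\Rr\subset S^4$.
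\end{proof}

\subsection{\underline{The construction}}
Let $d=\dim\OO\in\{1,2,3,4\}$. Let $S$ be the unit sphere of $V=\Rr^{5-d}$, and consider the $4$-manifold $Z=\OO\times S$.

We choose a compact set $C\subset\OO$ and a component $\OO_1$ of $\OO\setminus C$ with non-compact closure. For $d\leq3$ we take $C=\emptyset$. For $d=4$ we use the hypothesis to arrange that $\OO_1$ embeds in some $N\times\Rr$. For $d=1,2,3$, the manifold $\OO_1\times S$ is covered by $\Rr\times S^3$, $\Rr^2\times S^2$ and $\OO_1\times\Rr$, respectively. As $X$ is simply connected, Lemma \ref{trace} shows in all cases that
\begin{equation}\label{noX}
X\text{ does not embed smoothly in }\OO_1\times S.
\end{equation}

Identify $H$ with a closed tubular neighborhood, contained in $\OO_1\times S$, of a proper ray in $Z$. Choose a smooth family of embeddings $\lambda_r:[0,\infty)\to[0,\infty)$, $r\geq0$, equal to the identity on $[0,\frac12]$, such that $\lambda_0$ has image $[0,1)$ and $\lambda_r$ is onto for $r>0$.

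Let $E$ be the space $Z\times[0,\infty)$ with the following smooth structure. Outside $H\times[0,\infty)$ it is the standard one. On $H\times[0,\infty)$ it is pulled back by the open embedding
\[ (z,u,r)\longmapsto(z,\lambda_r(u),r)\in (H,\Gamma)\times[0,\infty). \]
The pulled-back structure is standard where $\lambda_r(u)<1$. So the two structures fit together, and $E$ is standard near $Z\times0$. Moreover $r:E\to[0,\infty)$ is a submersion, and $H\times\{r\}$ contains a smooth copy of $X$ for every $r>0$. By relative smooth approximation, there is a smooth map $\theta:E\to S$ equal to the projection near $Z\times0$.

Let $M$ be the space $\OO\times V$, with the polar coordinates
\[ E\to M,\qquad (o,w,r)\mapsto(o,rw).\]
Give $M$ the smooth structure of $E$ on $\{r>0\}$, and the standard one near $\OO\times0$. These are compatible because $S$ is compact. The map $f=r\theta:M\to V$ is smooth, and is the projection near $\OO\times0$.

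Let $K=\mathrm O(V)\times S^1$ act on $V$ through its first factor, and put
\[ P=M\times K,\qquad k\cdot(m,g)=(m,gk^{-1}),\qquad \alpha(m,g)=g^{-1}f(m). \]
The map $\alpha$ is equivariant. It is a submersion near $r=0$ because $f$ is. It is a submersion elsewhere because $r$ is one and $K$ is transitive on spheres. Hence $\G=\Gauge(P)$ is a proper Lie groupoid over $M$.

The orbits of $\G$ are the level sets of $r$, and one of them is $\OO=\OO\times0$. The linear model at $\OO$ is a groupoid over the standard $\OO\times V$. Its orbits are the products of $\OO$ with the spheres about $0$.

\subsection{\underline{End of the proof of Theorem \ref{sharp}}}
We first examine the source map. For $y\neq0$, polar coordinates give a homeomorphism between $P^y$ and
\[ \{(e,g)\in E\times K:\ r(e)\leq|y|,\ \theta(e)=gy/|y|\}, \]
under which $t=r/|y|$. This is a principal $K_y$-bundle over the topological product $Z\times[0,|y|]$. Therefore $P^y\to I$ is topologically trivial. For $y=0$ it is a product.

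The fibers of $P^y\to I$ have dimension $d+\dim K$, which is $8,6,5,5$ for $d=1,2,3,4$. By Theorem \ref{interval}, with $q$ the identity, each $P^y\to I$ is trivial. By Theorem \ref{rays}, for the trivial group, $\alpha$ is trivial over a ball $B$. Lemma \ref{presentation}(1), for the section $m\mapsto(m,1)$, identifies $s$ with the pull-back of $\alpha$ by $f$. So the restriction of $\G$ to the invariant open set $f^{-1}(B)$ has trivial source map.

Suppose now that (a) holds. On objects we obtain a diffeomorphism $\phi:U\to\OO\times V$ which is the identity on $\OO$ and sends orbits to orbits. Being invariant, $U$ contains $H\times\{r\}$ for all small $r$.

The projection of $H$ to $\OO$ is closed and misses the compact set $C$. Hence, for a small ball $B''$, the set $\phi^{-1}(C\times B'')$ misses all the sets $H\times\{r\}$. Following one point of $H$ as $r\to0$, we see that for small $r>0$ the connected set $\phi(H\times\{r\})$ meets $\OO_1\times V$ and lies in an orbit contained in $\OO\times B''$. It misses $C\times B''$, so it lies in the product of $\OO_1$ with a sphere of positive radius. This gives a smooth embedding of $X$ in $\OO_1\times S$, contradicting \eqref{noX}. \qed

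\subsection{\underline{The remaining case}}\label{remaining}
We do not know whether the hypothesis on an end can be dropped from Theorem \ref{sharp} when $\dim\OO=4$. It is used only to obtain \eqref{noX}. Removing it by our method would require changing the smooth structure of an arbitrary open $4$-manifold in a detectable way. This is close to the question whether every open $4$-manifold has an exotic smoothing \cite[Question 1.1]{Go}, which to our knowledge is open.

\end{document}
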